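\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\cok}{cok}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{The cokernel and the rank of symmetric band matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine exactly for which band widths the $p$-adic cokernel of a symmetric band matrix with i.i.d.\ entries has the same limiting distribution as that of a full symmetric matrix. The threshold depends on the distribution of the entries. At the threshold, the limiting mod $p$ corank is the sum of the usual limit and an independent Poisson variable, whose mean involves a constant from the theory of random triangular matrices.

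As an application, we show that an $n\times n$ symmetric band matrix with uniform $\{0,1\}$ entries and band width $w\to\infty$ is invertible over $\Q$ with probability $\exp(-n4^{-w})+o(1)$.
\end{abstract}

\section{Introduction}

Fix a prime $p$ and a $\Z_p$-valued random variable $\xi$ which is not almost surely constant mod~$p$. For $x\in\F_p$, put $\pi_x=\P(\xi\equiv x \bmod p)$, and set
\[\alpha=\pi_0,\qquad \sigma=\sum_{x}\pi_x^2,\qquad \rho=\max(\alpha,\sigma).\]

For $1\le w\le n$, let $S_n=S_{n,w}$ be the random symmetric $n\times n$ matrix whose entries $(i,j)$ with $0\le j-i\le w$ are independent copies of $\xi$, and whose entries with $|i-j|>w$ are zero. We study $\cok(S_n)=\Z_p^n/S_n\Z_p^n$. For full symmetric matrices, Wood~\cite{Wood} proved that the cokernel converges in distribution to the following probability measure on finite abelian $p$-groups, first found for Haar entries in~\cite{CKLPW}:
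\[\mu(G)=\frac{|\{\text{symmetric, bilinear, perfect }G\times G\to\mathbb{C}^*\}|}{|G||\Aut(G)|}\prod_{i\ge 0}(1-p^{-2i-1}).\]

\begin{theorem}\label{thmcok}
Let $w=w_n$ be any sequence with $1\le w_n\le n$.
\begin{enumerate}[(a)]
\item If $\alpha>0$, then $\cok(S_n)$ converges in distribution to $\mu$ if and only if
\[\lim_{n\to\infty}\left(w_n-\max\left(\log_p n,\ \frac{\log n}{2\log(1/\rho)}\right)\right)=+\infty.\]
\item If $\alpha=0$, then $\cok(S_n)$ converges in distribution to $\mu$ if and only if $w_n\to\infty$.
\end{enumerate}
\end{theorem}

Thus there are three regimes. If $\alpha>0$ and $\rho^2\le 1/p$, the transition is at $\log_p n$, whatever the distribution of $\xi$ is. If $\alpha>0$ and $\rho^2>1/p$, a wider band is needed. If $\alpha=0$, as for random signs and odd $p$, arbitrarily slow growth is enough.

We can also describe the mod $p$ corank at and below the threshold. Let $L_n$ be an $n\times n$ lower triangular matrix whose nontrivial entries are independent copies of $\xi$. M\'esz\'aros~\cite[Lemma~2]{Mtri} showed that for $\alpha>0$, the limit
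\begin{equation}\label{chidef}
\chi_0=\lim_{n\to\infty}\E|\{y\in\F_p^n\,:\,y_1\ne0,\ L_ny=0\}|
\end{equation}
exists and lies in $(0,\infty)$. For $\alpha=0$, it is clearly $0$. Let $s$ be the number of $\beta\in\F_p^\times$ such that $\pi_{\beta x}=\pi_x$ for all $x$. We define
\begin{equation}\label{lambdadef}
\kappa=\alpha\one(\alpha=\rho)+\frac{s\alpha^2\sum_x\pi_x^3}{\sigma(\sigma-\alpha^2)}\one(\sigma=\rho)
\qquad\text{and}\qquad
\lambda=\lambda_w=\frac{\chi_0}{p-1}p^{-w}+\kappa\rho^{2w}.
\end{equation}
Both $\chi_0$ and $\kappa$ are positive if $\alpha>0$, and both vanish if $\alpha=0$. Let $\nu$ be the distribution of the rank of a $\mu$-random group, that is,
\[\nu(r)=p^{-r(r+1)/2}\prod_{i>r}(1-p^{-i})\prod_{i\ge1}(1-p^{-2i})^{-1}.\]
We write $\dim\ker S_n$ for the corank of $S_n$ over $\F_p$.

\begin{theorem}\label{thmrank}
Assume that $w=w_n\le n$ tends to infinity.
\begin{enumerate}[(a)]
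\item If $n\lambda_{w_n}\to\theta<\infty$, then $\dim\ker S_n$ converges in distribution to the sum of two independent random variables, one with distribution $\nu$ and one Poisson with mean $\theta$.
\item If $n\lambda_{w_n}\to\infty$, then $(\dim\ker S_n)/(n\lambda_{w_n})$ converges to $1$ in probability.
\end{enumerate}
\end{theorem}

For Haar entries, we have $\chi_0=(p-1)/p$, so $\lambda_w=(1+o(1))p^{-w-1}$. We do not determine the limit of the whole group $\cok(S_n)$ when $0<\theta<\infty$.

Hermitian band matrices undergo a localization/delocalization transition at $w\approx\sqrt n$, see~\cite{YY,ER,Drogin,FZ}. A $p$-adic counterpart was discovered by M\'esz\'aros~\cite{Mband}. For Haar band matrices with no symmetry, he proved that the cokernel has the Cohen--Lenstra limit exactly when $w_n-\log_p n\to+\infty$, and he identified localized kernel vectors as the obstruction. In~\cite{Mbidiag}, he described the critical behavior of the rank of uniform block bidiagonal matrices. Other zero patterns were studied in~\cite{KLY,JKLY}. For non-uniform independent entries, Rajagopal~\cite{Raj} obtained the Cohen--Lenstra limit for $w_n\ge(\log n)^{1+\delta}$, even with arbitrary entries outside the band. These results concern matrices with independent entries. For symmetric matrices, universality is known in dense and sparse models without a band structure~\cite{Wood,NW,Shen,JLY}. As far as we know, the transition for symmetric band matrices, which are the direct analogue of the Hermitian model, was open even for Haar entries.

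Our proof is based on the main idea of~\cite{Mtri}. There, the probability $\P(L_ny=0)$ is written as a product over the prefixes of $y$, and after normalization, this product is shown to be bounded in $L^q$ for some $q>1$. Hence the non-uniformity of the entries only contributes the constant $\chi_0$, and sets of atypical vectors can be discarded by H\"older's inequality. In a band matrix, a kernel vector which ends at position $i$ has to be annihilated by the $w$ rows following row $i$, and on the support of the vector, these rows form a copy of $L_w$. This produces the first term of $\lambda$. The second term comes from columns which vanish or are proportional to a nearby column. We combine these observations with a first moment computation that is uniform in the earlier rows of the matrix, and with a Schur complement argument.

Taking $p$ large, we can also find the limiting distribution of the rank over $\Q$. Let $S_n^\circ$ be the periodic version of $S_n$, in which $|i-j|$ is replaced by the distance of $i$ and $j$ in $\Z/n\Z$.

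\begin{theorem}\label{thmQ}
Let $\xi$ be a nonconstant random variable with finitely many values, all of them integers. Define $\alpha,\sigma,\rho,\kappa$ as above, but with $\pi_x=\P(\xi=x)$ for $x\in\Z$, and with $s=2$ if $\xi$ and $-\xi$ have the same distribution and $s=1$ otherwise. Assume that $w=w_n\le n/2$ tends to infinity, and that $\kappa n\rho^{2w_n}\to\theta\in[0,\infty]$.

If $\theta<\infty$, then the corank of $S_n$ over $\Q$ converges in distribution to a Poisson variable with mean $\theta$. If $\theta=\infty$, it tends to infinity in probability. The same statements hold for $S_n^\circ$.
\end{theorem}

If $\xi$ is uniform on $\{0,1\}$, then $\rho=1/2$ and $\kappa=1$, so
\[\P(\det S_n\ne0)=\exp(-n4^{-w_n})+o(1).\]
If $\xi$ is uniform on $\{-1,1\}$, then $\kappa=0$, so $S_n$ and $S_n^\circ$ are invertible with high probability whenever $w_n\to\infty$. Han~\cite{Han} proved invertibility of periodic symmetric band matrices for $w_n\ge n^\gamma$ with $\gamma>2/3$, and left the range $w_n\ll\sqrt n$ open. His theorem allows integer shifts of the entries and gives a stretched exponential bound on the singularity probability, which we do not aim for. For full matrices with i.i.d.\ entries, the role of zero and proportional columns was studied in~\cite{JSS}.

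\section{Preliminaries on symmetric and triangular matrices}

Constants may depend on $p$ and $\xi$ only. Asymptotic notation refers to $w\to\infty$, and it is uniform in all the other parameters. In estimates, we assume that $w$ is large enough. Except when we speak about cokernels or work over $\Q$, all matrices and vectors are reduced mod $p$. We set
\[a=\max_x\pi_x<1\qquad\text{and}\qquad h=\lceil\sqrt w\rceil.\]
Note that $1/p\le\rho\le a$. Let $W_b$ be a full symmetric $b\times b$ matrix whose entries on and above the diagonal are independent copies of $\xi$.

\begin{theorem}{\normalfont(Wood~\cite[Sections 6, 8 and 9]{Wood})}\label{thmWood}
Let $\varepsilon>0$. For each $b$, let $H_b$ be a random symmetric $b\times b$ matrix over $\Z_p$. Assume that its entries on and above the diagonal are independent, and that each of them lies in any given residue class mod $p$ with probability at most $1-\varepsilon$. Then as $b\to\infty$, the distribution of $\cok(H_b)$ converges to $\mu$, and that of $\dim\ker H_b$ converges to~$\nu$.
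\end{theorem}

The versions of this theorem over $\Z$ and $\Z_p$ are equivalent, since the event $\cok(H_b)\cong G$ only depends on $H_b$ modulo a fixed power of $p$. The theorem applies to $W_b+M_b$ for every sequence of deterministic symmetric matrices $M_b$. Consequently, the convergence for $W_b+M$ is uniform in $M$.

Let $\varphi(x)=\E\exp(2\pi \mathrm{i}x\xi/p)$ for $x\in\F_p$. We fix $c>0$ such that $|\varphi(x)|\le e^{-c}$ for all $x\neq0$, and we put $\rho_3=p^{-1}\sum_x|\varphi(x)|^3$. By Parseval's identity, $\sigma=p^{-1}\sum_x|\varphi(x)|^2$. Therefore, $\rho_3<\sigma$ unless $\xi$ is uniform mod $p$, in which case $\rho_3=\rho=1/p$.

\begin{lemma}\label{lemmaFourier}
Let $r\ge1$, and let $Z=\sum_{j=1}^r\beta_j\xi_j$, where $\beta_j\in\F_p^\times$ and the $\xi_j$ are independent copies of $\xi$. Then for all $g\in\F_p$, we have
\[\P(Z=g)\le a\qquad\text{and}\qquad|p\,\P(Z=g)-1|\le(p-1)e^{-cr}.\]
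Moreover, $\P(Z=0)\le\rho$, and if $r\ge3$, then $\P(Z=0)\le\rho_3$.
\end{lemma}
\begin{proof}
The first bound follows by conditioning on $\xi_2,\dots,\xi_r$, and the second one by Fourier inversion. If $r=1$, then $\P(Z=0)=\alpha$. If $r\ge2$, then Fourier inversion and H\"older's inequality give $\P(Z=0)\le p^{-1}\sum_x|\varphi(x)|^r$.
\end{proof}

The next lemma is the input from~\cite[Lemmas 10 and 11]{Mtri}. Since the $L^q$ bound has a short proof over $\F_p$, along the lines of \cite[Section 4]{Mtri}, we include it.

\begin{lemma}\label{lemmatri}
Let $\Omega=\{y\in\F_p^w\,:\,y_1=1\}$. Then
\[\sum_{y\in\Omega}\P(L_wy=0)=\frac{\chi_0}{p-1}+o(1).\]
Moreover, there are constants $q>1$ and $C$ such that for all $E\subseteq\Omega$, we have
\[\sum_{y\in E}\P(L_wy=0)\le C\left(|E|/|\Omega|\right)^{1-1/q}.\]
\end{lemma}
\begin{proof}
The first statement follows from \eqref{chidef} by scaling $y$. For the second one, let $Y_1=1$, let $Y_2,Y_3,\dots$ be independent uniform elements of $\F_p$, and let $Y=(Y_1,\dots,Y_w)$. Put $R=p^w\P(L_wY=0\,|\,Y)$. Let $G_r$ be the number of $j\ge1$ such that exactly $r$ of $Y_1,\dots,Y_j$ are nonzero. The variables $G_1,G_2,\dots$ are independent, and $\P(G_r=j)=(p-1)p^{-j}$ for $j\ge1$.

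Let $\eta_r=1+(p-1)e^{-cr}$. Applying Lemma~\ref{lemmaFourier} to each row of $L_w$, we get $R\le\prod_{r\ge1}\eta_r^{G_r}$. Since $\eta_1<p$, we can choose $q>1$ with $\eta_1^q<p$. Then
\[\E R^q\le\prod_{r\ge1}\frac{(p-1)\eta_r^q}{p-\eta_r^q}<\infty.\]
The sum over $E$ equals $p^{-1}\E[\one(Y\in E)R]$, so H\"older's inequality finishes the proof.
\end{proof}

We also need a variant of the estimates of \cite{Wood} for vectors with a relatively small support.

\begin{lemma}\label{lemmaW}
If $y\in\F_p^w$ has at least $h$ nonzero coordinates and $g\in\F_p^w$, then
\[\P(W_wy=g)=(1+o(1))p^{-w}.\]
\end{lemma}
\begin{proof}
Let $b\ge h$ be the size of the support of $y$. The equations indexed by the zero coordinates of $y$ are independent of each other and of the remaining equations. By Lemma~\ref{lemmaFourier}, each of them holds with probability $p^{-1}(1+O(e^{-ch}))$. So it is enough to show that $p^b\P(W_by=g)=1+o(1)$ for $y\in(\F_p^\times)^b$ and $g\in\F_p^b$.

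We use Fourier inversion, and write the dual variable as $u=(x_1y_1,\dots,x_by_b)$. Then
\[u^TW_by=\sum_{i<j}W_b(i,j)y_iy_j(x_i+x_j)+\sum_iW_b(i,i)y_i^2x_i.\]
Thus, $|p^b\P(W_by=g)-1|\le\sum_{x\neq0}e^{-cQ(x)}$, where
\[Q(x)=|\{i<j\,:\,x_i+x_j\ne0\}|+|\{i\,:\,x_i\ne0\}|.\]

Suppose that $x$ has $k\ge1$ nonzero coordinates. If $p$ is odd, then the pairs of nonzero coordinates with $x_i+x_j=0$ form a bipartite graph, so
\[Q(x)\ge k(b-k)+\binom k2-\frac{k^2}4+k\ge \frac{kb}4.\]
There are at most $(pb)^k$ such vectors $x$. If $p=2$, then $Q(x)=k(b-k+1)\ge k'b/2$, where $k'=\min(k,b-k+1)\ge1$, and there are at most $b^{k'}$ such vectors. In both cases, the sum is $O(be^{-cb/4})=o(1)$.
\end{proof}

\section{Splitting off the last block}

We start with a deterministic lemma. Schur complements have been used in a similar spirit before, see for example~\cite{Kop}. We use twice the standard fact that a symmetric matrix of rank $r$ has an invertible principal $r\times r$ submatrix. Indeed, one can take the indices of any basis of the row space consisting of rows.

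\begin{lemma}\label{lemmaSchur}
Consider a symmetric matrix
\[H=\begin{pmatrix}A&B\\B^T&W\end{pmatrix}\]
over $\Z_p$, where $W$ is $w\times w$. Let $K=\ker A\cap\ker B^T$, $k=\dim K$ and $d=\dim\ker A-k$, all taken over $\F_p$. Then there are
\begin{itemize}
\item a set $J$ of $w-d$ indices of $W$, depending only on $A$ and $B$, and
\item a symmetric $J\times J$ matrix $M$ over $\Z_p$, depending only on the entries of $H$ outside $J\times J$,
\end{itemize}
such that $\dim\ker H=k+\dim\ker(W[J,J]+M)$. If $k=0$, then also $\cok(H)\cong\cok(W[J,J]+M)$.
\end{lemma}
\begin{proof}
The space $B^T\ker A$ has dimension $d$. Choose a set $D$ of $d$ indices of $W$ such that the projection of this space to $\F_p^D$ is bijective. Let $J$ consist of the other indices of $W$, let $I$ consist of $D$ and the indices of $A$, and let $B_D$ consist of the columns of $B$ indexed by $D$.

We claim that $\ker H[I,I]=K\oplus0$. Let $(z,x)$ be in this kernel, so $Az+B_Dx=0$. Multiplying by $u^T$ with $u\in\ker A$, we see that $x$ is orthogonal to $B_D^T\ker A=\F_p^D$. Hence $x=0$. Then $Az=0$ and $B_D^Tz=0$, so $z\in K$ by the choice of $D$. The other inclusion is clear.

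Choose $I'\subseteq I$ of size $|I|-k$ such that $H[I',I']$ is invertible mod $p$. Then $\F_p^{I\cup J}$ is the direct sum of $K$ and $\F_p^{I'\cup J}$, and $K\subseteq\ker H$. So $\dim\ker H=k+\dim\ker H[I'\cup J,I'\cup J]$. Taking the Schur complement over $\Z_p$, we obtain both statements with
\[M=-H[J,I']H[I',I']^{-1}H[I',J].\qedhere\]
\end{proof}

For a given $w$, we realize all the matrices $S_n$ as upper left corners of one infinite band matrix $S$, indexed by the positive integers. Let $\cF_t$ be the $\sigma$-algebra generated by the first $t$ rows of $S$. It is trivial for $t\le0$. Finite vectors are extended by zeros when necessary. We define
\[K_t=\{u\in\F_p^t\,:\,Su=0\},\qquad k_t=\dim K_t,\qquad \Delta_t=k_t-k_{t-1},\qquad d_t=\dim\ker S_t-k_t.\]
We call the elements of $K_t$ \emph{localized vectors}. The spaces $K_t$ are increasing and $\cF_t$-measurable, and $\Delta_t\in\{0,1\}$. If $j$ is the last element of the support of $u$, then $(Su)_{j+w}=S(j+w,j)u_j$. Therefore,
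\begin{equation}\label{alphazero}
\text{if }\alpha=0,\text{ then }k_t=0\text{ for all }t.
\end{equation}

Write $S_{t+w}$ in the form of Lemma~\ref{lemmaSchur}, with $A=S_t$. Then $A$ and $B$ are $\cF_t$-measurable, $W$ is a copy of $W_w$ independent of $\cF_t$, and $K=K_t$, $d=d_t$. The influence of the first $t$ rows on the rest of the matrix is recorded by the subspace
\[\Lambda_t=\{(y,B^Tz)\,:\,y\in\F_p^w,\ z\in\F_p^t,\ Az+By=0\}\subseteq\F_p^w\times\F_p^w.\]
The matrix $(A\ B)$ has rank $t-k_t$, and each element of $\Lambda_t$ comes from exactly $p^{k_t}$ vectors $z$. The elements of $\Lambda_t$ with $y=0$ correspond to $B^T\ker A$. Thus,
\begin{equation}\label{Lambdasize}
|\Lambda_t|=p^w,\quad\text{and each fiber }\{g\,:\,(y,g)\in\Lambda_t\}\text{ is empty or an affine space of dimension }d_t.
\end{equation}

\begin{lemma}\label{lemmad}
There is a constant $c_1>0$ such that the following hold almost surely for all $t\ge0$.
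\begin{enumerate}[(a)]
\item $\P(d_t>w/2\,|\,\cF_{t-w})\le e^{-c_1w^2}$ and $\E[p^{d_t}\,|\,\cF_{t-w}]\le e^{o(w)}$.
\item $\P(\Delta_{t+1}=1\,|\,\cF_t)\le a^{w-d_t}$. In particular, $\E\Delta_{t+1}\le2a^{w/2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a): Let $b\le w$, and let $M$ be deterministic and symmetric. If $W_b+M$ has corank $r$, then it has an invertible principal submatrix of size $b-r$ with zero Schur complement. Given the choice of this submatrix and all the entries outside the complementary $r\times r$ block, this prescribes $r(r+1)/2$ independent entries. Hence
\[\P(\dim\ker(W_b+M)=r)\le w^ra^{r(r+1)/2}.\]
For $t<w$, we have $d_t\le\dim\ker S_t$, where $S_t$ is a copy of $W_t$. For $t\ge w$, Lemma~\ref{lemmaSchur} gives
\[d_t\le\dim\ker S_t-k_{t-w}=\dim\ker(W[J,J]+M),\]
and we can condition on $\cF_{t-w}$ and the entries of $W$ outside $J\times J$. In both cases, the statement follows by summing over $r$.

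Part (b): If $\Delta_{t+1}=1$, then there is a $z$ with $Az+Be_1=0$ and $B^Tz+We_1=0$. So $-We_1$ lies in the fiber of $\Lambda_t$ over $e_1$. This vector has $w$ independent coordinates, and it is independent of $\cF_t$. In an affine space of dimension $d_t$, some $d_t$ coordinates determine all the others. This gives the first bound, and the second one follows from part (a).
\end{proof}

\begin{lemma}\label{lemmasplit}
For $n\ge w$, let $X_n=\dim\ker S_n-k_{n-w}$. Then $0\le X_n\le w$ for every $w$. For any fixed $r\ge0$ and any fixed finite abelian $p$-group $G$, we have
\begin{align*}
&\E\big|\P(X_n=r\,|\,\cF_{n-w})-\nu(r)\big|=o(1),\\
&\P(\cok(S_n)\cong G\text{ and }k_{n-w}=0)=\mu(G)\P(k_{n-w}=0)+o(1).
\end{align*}
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lemmaSchur} with $A=S_{n-w}$, so $X_n=\dim\ker(W[J,J]+M)$. By Lemma~\ref{lemmad}, the $\cF_{n-w}$-measurable event $|J|\ge w/2$ has probability $1-o(1)$. Given $\cF_{n-w}$ and the entries of $W$ outside $J\times J$, the matrix $M$ is deterministic and $W[J,J]$ is a copy of $W_{|J|}$. So the uniform version of Theorem~\ref{thmWood} applies.
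\end{proof}

It remains to understand $k_t$. By \eqref{alphazero}, we only need to do this for $\alpha>0$.

\section{Calculating the first moment}

In this section, we assume that $\alpha>0$. Then $\lambda$ is within constant factors of $p^{-w}+\rho^{2w}$. Let $m=6w$, and for $i\ge m$, let
\[N_i=\Delta_i\,p^{k_{i-1}-k_{i-m}}=p^{-k_{i-m}}\,|\{u\in K_i\,:\,u_i=1\}|.\]
Our goal is the following estimate.

\begin{theorem}\label{thmmoment}
For $i\ge7w$, almost surely $\E[N_i\,|\,\cF_{i-7w}]=(1+o(1))\lambda$, where the error term is bounded deterministically.
\end{theorem}

Put $t=i-m$. Let $T$ be obtained from $S$ by deleting the first $t$ rows and columns, and index it again by the positive integers. It is a copy of $S$ independent of $\cF_t$. Let $V=\{v\in\F_p^m\,:\,v_m=1\}$. For $v\in V$ and $g\in\F_p^w$, we define
\[P(v,g)=\P(Tv+g=0).\]
Let $v_{\le w}$ consist of the first $w$ coordinates of $v$. A vector $u=(z,v)\in\F_p^t\times V$ is in $K_i$ if and only if $Az+Bv_{\le w}=0$ and $Tv+B^Tz=0$. Therefore,
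\begin{equation}\label{momentformula}
\E[N_i\,|\,\cF_t]=\sum_{\substack{v\in V,\ g\in\F_p^w\\(v_{\le w},g)\in\Lambda_t}}P(v,g).
\end{equation}

We say that $v\in V$ is \emph{thick} if it has at least $h$ nonzero coordinates among any $w$ consecutive ones. We say that $v$ is \emph{short} if its support has at most two elements and is contained in $[m-w,m]$. These two classes give the two terms of $\lambda$.

\begin{lemma}\label{lemmathick}
The contribution of the thick vectors to \eqref{momentformula} is
\[\left(1+o(1)+O(p^{d_t-w/3})\right)\frac{\chi_0}{p-1}p^{-w}.\]
\end{lemma}
\begin{proof}
Let $v$ be thick, and let $v^*=(v_m,v_{m-1},\dots,v_{m-w+1})$. We check the equations of $Tv+g=0$ in three groups.

First, we expose the rows $r=1,\dots,m-w$ one by one. The new entries in row $r$ are $T(r,j)$ with $r\le j\le r+w$, and at least $h$ of them have a nonzero coefficient. By Lemma~\ref{lemmaFourier}, equation $r$ holds with conditional probability $p^{-1}(1+O(e^{-ch}))$.

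Given these rows, the equations $m-w<r\le m$ prescribe the product of the diagonal block of $T$ indexed by $(m-w,m]$ and the last $w$ coordinates of $v$. By Lemma~\ref{lemmaW}, they hold with conditional probability $(1+o(1))p^{-w}$.

Finally, for $1\le j\le w$, equation $m+w+1-j$ only involves the first $j$ coordinates of $v^*$. The entries appearing in these $w$ equations are distinct, and they do not appear in the previous equations. All later equations are trivial. Thus,
\[P(v,g)=(1+o(1))p^{-m}\P(L_wv^*=0).\]

Give each pair $(v,g)$ in \eqref{momentformula}, thick or not, the weight $p^{-m}\P(L_wv^*=0)$. By \eqref{Lambdasize} and Lemma~\ref{lemmatri}, the total weight is
\[p^{-m}\cdot p^w\cdot p^{4w}\left(\frac{\chi_0}{p-1}+o(1)\right)=(1+o(1))\frac{\chi_0}{p-1}p^{-w}.\]
It remains to bound the proportion of the weight coming from vectors which are not thick.

Cut $v$ into six blocks of length $w$, and cut each block into halves of lengths $\lfloor w/2\rfloor$ and $\lceil w/2\rceil$. Any $w$ consecutive positions contain one of these halves. Call a block bad if one of its halves has fewer than $h$ nonzero coordinates. If $v$ is not thick, then it has a bad block. At most $p^{w/2}e^{o(w)}$ elements of $\F_p^w$ are bad.

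Under the normalized weights, $(v_{\le w},g)$ is uniform in $\Lambda_t$, so by \eqref{Lambdasize}, the first block is bad with probability at most $p^{d_t-w/2}e^{o(w)}$. The four middle blocks are uniform, so they are bad with probability $o(1)$. The last block is bad with probability $o(1)$ by the second part of Lemma~\ref{lemmatri}.
\end{proof}

\begin{lemma}\label{lemmashort}
The contribution of the short vectors to \eqref{momentformula} is $(\kappa+o(1))\rho^{2w}$.
\end{lemma}
\begin{proof}
If $v$ is short, then $v_{\le w}=0$, and $P(v,g)=0$ unless $g=0$. Since $(0,0)\in\Lambda_t$, the contribution is the sum of $P(v,0)$ over all short $v$. We have $P(e_m,0)=\alpha^{2w+1}$, which gives the first term of $\kappa$.

Now let $v=e_m+\beta e_{m-\delta}$, where $\beta\in\F_p^\times$ and $1\le\delta\le w$. There are $2\delta$ equations involving exactly one element of the support. There are $2w-\delta+1$ equations involving both elements, and two of these are indexed by the support. Hence
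\[P(v,0)=\alpha^{2\delta}\tau_\beta^{2w-\delta-1}\gamma_\beta,\qquad\text{where}\quad\tau_\beta=\sum_x\pi_x\pi_{-\beta x},\quad\gamma_\beta=\sum_x\pi_x\pi_{-\beta x}\pi_{-x/\beta}.\]
If $\tau_\beta<\rho$, then $P(v,0)\le\rho^{2w+\delta-1}(\tau_\beta/\rho)^{w-1}$, so the sum over $\delta$ is $o(\rho^{2w})$. By the Cauchy--Schwarz inequality, $\tau_\beta\le\sigma$, with equality if and only if $\pi_{-\beta x}=\pi_x$ for all $x$. So $\tau_\beta=\rho$ can only happen if $\sigma=\rho$, and then it happens for exactly $s$ values of $\beta$. For each of them, $\gamma_\beta=\sum_x\pi_x^3$. Since $\alpha^2<\sigma$, the sum over $\delta$ is
\[\sigma^{2w-1}\gamma_\beta\sum_{\delta=1}^w\left(\frac{\alpha^2}{\sigma}\right)^\delta=(1+o(1))\frac{\alpha^2\sum_x\pi_x^3}{\sigma(\sigma-\alpha^2)}\rho^{2w}.\qedhere\]
\end{proof}

\begin{lemma}\label{lemmarest}
Let $V'$ be the set of $v\in V$ which are neither thick nor short. There is a constant $c_2>0$ such that
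\[\sum_{v\in V'}\max_gP(v,g)\le e^{-c_2w}\lambda.\]
\end{lemma}
\begin{proof}
Let $U$ be the support of $v$. For a positive integer $r\notin U$, let $q_r$ be the probability that equation $r$ of $Tv+g=0$ holds. This equation only involves the entries $T(r,j)$ with $j\in U$, and the equations indexed by $U$ only involve $T[U,U]$. So the equations outside $U$ are independent of each other and of those in $U$.

Expose the rows of $T[U,U]$ in increasing order. If $r\in U$ and $|U\cap[r,r+w]|\ge h$, then equation $r$ holds with conditional probability at most $p^{-1}(1+pe^{-ch})$. The condition fails for at most $h$ elements of $U$ in each of the six blocks of length $w$. Therefore,
\begin{equation}\label{productbound}
P(v,g)\le e^{o(w)}p^{-|U|}\prod_{r\notin U}q_r.
\end{equation}
Let $n_r=|U\cap[r-w,r+w]|$. Since $g_r=0$ for $r>w$, Lemma~\ref{lemmaFourier} gives
\begin{equation}\label{qbounds}
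q_r\le\begin{cases}
a&\text{if }n_r\ge1,\\
\rho&\text{if }n_r\ge1\text{ and }r>w,\\
\rho_3&\text{if }n_r\ge3\text{ and }r>w,\\
p^{-1}(1+pe^{-ch})&\text{if }n_r\ge h.
\end{cases}
\end{equation}

Let $\ell=\lceil w^{3/4}\rceil$. Cut $[1,m]$ into $O(w^{1/4})$ consecutive cells of length $\ell$, the last one possibly shorter. Call a cell dense if it contains at least $h$ elements of $U$, and let $D$ be the union of the dense cells. Then $|U\setminus D|=O(w^{3/4})$. On a cell which is not dense, there are at most $(p\ell)^h$ choices for $v$. Thus, there are $e^{o(w)}$ choices for $D$, and each of them comes from at most $p^{|D|}e^{o(w)}$ vectors $v$.

\emph{Case 1: $D\ne\emptyset$.} Let $D^+$ be the set of positive integers within distance $w-\ell$ of $D$. For $r\in D^+$, the interval $[r-w,r+w]$ contains a dense cell, so $n_r\ge h$. By \eqref{productbound} and \eqref{qbounds},
\[P(v,g)\le e^{o(w)}p^{-|D^+|}\prod_{r\notin U\cup D^+}q_r.\]
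Let $x=\max D$. The $w-\ell$ integers following $x$ are in $D^+\setminus D$. Since $v$ is not thick, some interval of length $w$ in $[1,m]$ contains no dense cell. Removing $\ell$ points from both of its ends, we get an interval $I$ of length $w-2\ell$ disjoint from $D$.

If $I$ is to the left of $x$, consider the first element of $D$ to the right of $I$. The $w-2\ell$ integers preceding it are also in $D^+\setminus D$. So $|D^+|-|D|\ge2w-3\ell$, and such vectors contribute at most $e^{o(w)}p^{-2w}$ in total.

If $I$ is to the right of $x$, then $x\le m-w+2\ell$, so $\max D^+\le m+\ell$. Each $r\in(m+\ell,m+w]$ lies outside $U\cup D^+$ and satisfies $q_r\le\rho$, because $m\in U$. Such vectors contribute at most $e^{o(w)}p^{-w}\rho^w$.

\emph{Case 2: $D=\emptyset$.} Now $|U|=o(w)$, and there are only $e^{o(w)}$ such vectors, so it is enough to bound each term. Let $j=\min U$. We use \eqref{qbounds} for the rows listed below. Omitting those in $U$ only costs a factor $e^{o(w)}$.
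\begin{itemize}
\item If $j\le2w$, the disjoint intervals $[j,j+w]$ and $[m-w,m+w]$ give $P(v,g)\le e^{o(w)}a^w\rho^{2w}$.
\item If $2w<j<m-w$, then $[j-w,j+w]\cup[m-w,m+w]$ has at least $3w$ elements, all larger than $w$. So $P(v,g)\le e^{o(w)}\rho^{3w}$.
\item If $j\ge m-w$, then $|U|\ge3$, since $v$ is not short. We have $n_r\ge3$ on $[m-w,m]$ and $n_r\ge1$ on $(m,m+w]$. So $P(v,g)\le e^{o(w)}\rho_3^w\rho^w$.
\end{itemize}
Recall that either $\rho_3<\rho$ or $\rho_3=\rho=1/p$. Hence every bound obtained in the two cases is exponentially smaller than $p^{-w}+\rho^{2w}$.
\end{proof}

By \eqref{Lambdasize}, each $v$ appears in \eqref{momentformula} with at most $p^{d_t}$ values of $g$. Thus, the last three lemmas give a constant $c_3>0$ such that
\[\big|\E[N_i\,|\,\cF_t]-\lambda\big|\le\left(o(1)+p^{d_t}e^{-c_3w}\right)\lambda.\]
Taking the conditional expectation given $\cF_{t-w}$ and using Lemma~\ref{lemmad}(a), we obtain Theorem~\ref{thmmoment}.

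\section{The number of localized vectors}

In this section, we prove Theorems~\ref{thmcok} and~\ref{thmrank}. First we show that the jumps of $k_t$ do not cluster, which also allows us to replace $N_i$ by $\Delta_i$.

\begin{lemma}\label{lemmajump}
Assume that $\alpha>0$. The following hold almost surely.
\begin{enumerate}[(a)]
\item For $7w\le j<i$, we have $\E[\Delta_j\Delta_i\,|\,\cF_{j-7w}]\le\E[N_j\Delta_i\,|\,\cF_{j-7w}]\le2a^{w/2}\lambda$.
\item For $i\ge13w$, we have $\E[N_i-\Delta_i\,|\,\cF_{i-13w}]=o(\lambda)$ and $\E[\Delta_i\,|\,\cF_{i-13w}]=(1+o(1))\lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a): The variable $N_j$ is $\cF_{i-1}$-measurable, and $\Delta_j\le N_j\le p^m$. By Lemma~\ref{lemmad} and Theorem~\ref{thmmoment},
\begin{align*}
\E[N_j\Delta_i\,|\,\cF_{j-7w}]&\le a^{w/2}\E[N_j\,|\,\cF_{j-7w}]+p^m\P(d_{i-1}>w/2\,|\,\cF_{j-7w})\\
&\le(1+o(1))a^{w/2}\lambda+p^me^{-c_1w^2}\le2a^{w/2}\lambda.
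\end{align*}

Part (b): If $N_i\ne\Delta_i$, then $\Delta_i=1$, and there is a largest $j\in(i-m,i)$ with $\Delta_j=1$. For this $j$, we have $N_i=p^{1+k_{j-1}-k_{i-m}}\le pN_j$. Thus,
\[0\le N_i-\Delta_i\le p\sum_{i-m<j<i}N_j\Delta_i.\]
By part (a), the right hand side has conditional expectation $O(wa^{w/2}\lambda)=o(\lambda)$ given $\cF_{i-13w}$. Theorem~\ref{thmmoment} then gives the second statement.
\end{proof}

\begin{lemma}\label{lemmaPoisson}
Uniformly in $t\ge0$ and $z\in[0,1]$, we have
\[\E z^{k_t}=\exp(-(1-z)t\lambda)+o(1).\]
Moreover, if $w\to\infty$ and $t\lambda\to\infty$, then $k_t/(t\lambda)\to1$ in probability.
\end{lemma}
\begin{proof}
By \eqref{alphazero}, we may assume that $\alpha>0$. We may also assume that $z<1$. Put $f_i=\E z^{k_i}$ and $x=(1-z)\lambda$. By Lemma~\ref{lemmad}(b), the expected increase of $k_i$ over any $20w$ consecutive steps is $o(1)$. Since $w\lambda=o(1)$, this proves the first statement for $t\le20w$.

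Let $i>20w$. Then $f_i=f_{i-1}-(1-z)\E[\Delta_iz^{k_{i-1}}]$. Using the two parts of Lemma~\ref{lemmajump} in turn, we get
\[\E[\Delta_iz^{k_{i-1}}]=\E[\Delta_iz^{k_{i-13w}}]+o(\lambda)=\lambda f_{i-13w}+o(\lambda)=\lambda f_{i-1}+o(\lambda).\]
Hence $f_i=(1-x)f_{i-1}+o(x)$. Since $\sum_{j\ge0}x(1-x)^j=1$, iterating this gives
\[f_t=(1-x)^{t-20w}f_{20w}+o(1)=e^{-tx}+o(1).\]

For the second statement, let $k'=k_t-k_{20w}$. By Lemma~\ref{lemmajump}(b), $\E k'=(1+o(1))t\lambda$. Let $20w<j<i\le t$. If $i-j\ge13w$, then $\E\Delta_j\Delta_i=(1+o(1))\lambda^2$ by the same lemma. By Lemma~\ref{lemmajump}(a), the pairs with $i-j<13w$ contribute $o(t\lambda)$ in total. Thus, $\E (k')^2\le(1+o(1))(t\lambda)^2$. The statement follows from Chebyshev's inequality and $\E k_{20w}=o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmrank}]
We have $\dim\ker S_n=k_{n-w}+X_n$ and $(n-w)\lambda=n\lambda+o(1)$. By Lemma~\ref{lemmasplit}, $X_n$ converges in distribution to $\nu$, and it is asymptotically independent of $k_{n-w}$. Both parts now follow from Lemma~\ref{lemmaPoisson}.
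\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmcok}]
First suppose that $w_n$ is bounded along a subsequence. Then the conditions in (a) and (b) fail, and we need to exclude convergence to $\mu$. If $\alpha>0$, then the columns whose indices are divisible by $w_n+1$ vanish mod $p$ independently, each with probability at least $\alpha^{2w_n+1}$. So the probability that $\cok(S_n)$ is trivial tends to $0$ along the subsequence. If $\alpha=0$, then $\dim\ker S_n\le w_n$ by \eqref{alphazero} and Lemma~\ref{lemmasplit}, whereas $\nu$ has unbounded support.

Now suppose that $w_n\to\infty$. Lemma~\ref{lemmaPoisson} with $z=0$ gives $\P(k_{n-w}=0)=e^{-n\lambda}+o(1)$. If $n\lambda\to0$, then $\cok(S_n)$ converges to $\mu$ by Lemma~\ref{lemmasplit}. On the other hand, the cokernel can only be trivial if $k_{n-w}=0$, so the same lemma gives
\[\P(\cok(S_n)\cong\{0\})=e^{-n\lambda}\mu(\{0\})+o(1).\]
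Thus, convergence to $\mu$ is equivalent to $n\lambda\to0$. This always holds if $\alpha=0$. If $\alpha>0$, it is equivalent to $n(p^{-w_n}+\rho^{2w_n})\to0$, which is the condition in part (a).
\end{proof}

\section{The rank over $\Q$}

Finally, we prove Theorem~\ref{thmQ} by the standard device of reducing modulo a large fixed prime.

Let $b$ be the largest absolute value in the support of $\xi$, and let $p>\max(2b^2,\rho^{-2})$ be a prime. The values of $\xi$ are distinct mod $p$, and the nonzero ones remain nonzero. So reduction mod $p$ does not change $\alpha$, $\sigma$ and $\sum_x\pi_x^3$.

It does not change $s$ either. Indeed, suppose that multiplication by $\beta\in\F_p^\times$ preserves the distribution of $\xi$ mod $p$. Then $\beta\equiv x'/x$ for some nonzero $x,x'$ in the support. For every $y$ in the support, there is a $y'$ in the support with $x'y\equiv xy'$, and this is an equality because $p>2b^2$. So multiplication by $x'/x$ permutes the support, which forces $\beta=\pm1$. Thus, the two definitions of $\kappa$ agree. Since $\rho^2>1/p$, we have $\lambda=(1+o(1))\kappa\rho^{2w}$.

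For $i>20w$, let $Y_i$ be the number of vectors $u$ of the form $e_i$ or $e_i\pm e_{i-\delta}$, with $1\le\delta\le w$, such that $Su=0$ over $\Z$. Let
\[Y=|\{20w<i\le n-2w\,:\,Y_i\ge1\}|.\]
Note that $Y$ does not depend on $p$, and $Y\le k_{n-2w}\le k_{n-w}$. We couple $S_n^\circ$ and $S_n$ so that they agree at the positions with $|i-j|\le w$. The additional entries of $S_n^\circ$ connect the first $w$ indices to the last $w$ indices. So choosing one vector $u$ for each $i$ counted by $Y$, we get linearly independent vectors in the rational kernels of both matrices. Hence both coranks over $\Q$ are at least~$Y$.

\begin{lemma}\label{lemmaY}
If $\theta<\infty$, then $\P(k_{n-w}\ne Y)\to0$, and $Y$ converges in distribution to a Poisson variable with mean $\theta$.
\end{lemma}
\begin{proof}
If $\alpha=0$, then both variables vanish and $\theta=0$. Assume that $\alpha>0$. For the vectors $u$ above, the equation $Su=0$ holds over $\Z$ if and only if it holds mod $p$, since $p>2b$. In the proof of Lemma~\ref{lemmashort}, only $e_m$ and the values $\beta=\pm1$ contribute to the main term. So $\E Y_i=(1+o(1))\lambda$.

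The vectors counted by $Y_i$ are distinct modulo $K_{i-m}$, so $Y_i\le N_i$. Also, $Y_i\ge1$ implies $\Delta_i=1$. Therefore,
\[Y_i-(N_i-\Delta_i)\le\one(Y_i\ge1)\le\Delta_i.\]
By Lemma~\ref{lemmajump}(b), we obtain $\E[\Delta_i-\one(Y_i\ge1)]=o(\lambda)$. Summing over $20w<i\le n-2w$, and using Lemma~\ref{lemmad}(b) for the remaining $O(w)$ indices, we get $\E[k_{n-w}-Y]=o(1)$. The Poisson limit follows from Lemma~\ref{lemmaPoisson}.
\end{proof}

Assume that $\theta<\infty$. The corank of $S_n$ over $\Q$ lies between $Y$ and $\dim\ker S_n=k_{n-w}+X_n$. By Lemmas~\ref{lemmasplit} and~\ref{lemmaY}, it differs from $Y$ with probability at most $1-\nu(0)+o(1)$.

For $S_n^\circ$, apply Lemma~\ref{lemmaSchur} to its last $w$ rows and columns. Here $A=S_{n-w}$, and $W$ is again a copy of $W_w$ independent of $A$ and $B$. The parameters $k$ and $d$ of that lemma satisfy
\[k+d=\dim\ker S_{n-w}=k_{n-2w}+X_{n-w}.\]
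In particular, $d$ is tight, so $|J|\to\infty$ in probability. By Theorem~\ref{thmWood}, we have $\dim\ker S_n^\circ=k$ with probability $\nu(0)+o(1)$. By Lemmas~\ref{lemmasplit} and~\ref{lemmaY}, we have $k\le Y$ with probability at least $\nu(0)+o(1)$. So the corank of $S_n^\circ$ over $\Q$ differs from $Y$ with probability at most $2(1-\nu(0))+o(1)$.

Since $\nu(0)=\prod_{i\ge0}(1-p^{-2i-1})$ tends to $1$ as $p\to\infty$, and $p$ can be arbitrarily large, both coranks are equal to $Y$ with probability tending to $1$. This proves Theorem~\ref{thmQ} for $\theta<\infty$.

Now let $\theta=\infty$, and fix any $\theta'>0$. For a given $w$, the variable $Y$ is nondecreasing in $n$, and eventually $n\ge n'=\lceil\theta'/(\kappa\rho^{2w})\rceil$. The proof of Lemma~\ref{lemmaY} applies to the pairs $(n',w)$, so $Y$ dominates a variable converging to a Poisson variable with mean $\theta'$. As $\theta'$ is arbitrary, $Y$ tends to infinity in probability, and so do both coranks. This completes the proof of Theorem~\ref{thmQ}.

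\end{document}
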